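\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\probCore}{\textsc{Edge $k$-Core}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\polyn}{n^{\Oh(1)}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\vc}{\mathrm{vc}}
\newcommand{\defc}{\operatorname{df}}
\newcommand{\cost}{\operatorname{cost}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Building large $k$-cores on graphs of bounded treewidth, for every $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-core of a graph is what remains after repeatedly deleting vertices of degree less than $k$. The \probCore{} problem asks whether $b$ new edges suffice to give an $n$-vertex graph a $k$-core on at least $p$ vertices. Fomin, Sagunov and Simonov (2020) solved it in polynomial time on forests, in time $(k+\tw)^{\Oh(k^3+\tw)}\polyn$ on graphs of treewidth $\tw$, and in time doubly exponential in the vertex cover number $\vc$. We prove the following.
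\begin{itemize}
\item \probCore{} is solvable in time $k^{\Oh(\tw)}\polyn$. Hence it is polynomial on every class of bounded treewidth, with $k$, $b$ and $p$ all part of the input.
\item Unless $\mathrm{FPT}=\mathrm{W}[1]$, neither factor of the exponent $\tw\cdot\log k$ can be lowered asymptotically, and the problem is not fixed-parameter tractable by treewidth alone.
\item \probCore{} is solvable in time $2^{\Oh(\vc^2)}\polyn$.
\end{itemize}
The algorithms rest on bounds for the number of edges needed to reach minimum degree $k$. In particular, we find the exact total deficiency, $k^2+k-1$, from which the obvious lower bound on this number is always attained.
\end{abstract}

\section{Introduction}

The $k$-core of a graph is its largest induced subgraph of minimum degree at least $k$. It describes the stable part of a network whose members leave once fewer than $k$ of their contacts are left~\cite{BKLRS}. One departure may cause many others, so a few well-placed links may keep many members in. Chitnis and Talmon~\cite{CT} formalized the search for such links as follows.

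\begin{center}
\fbox{\begin{minipage}{0.92\linewidth}
\probCore\\[2pt]
\emph{Input:} An $n$-vertex graph $G$ and integers $b$, $k$, $p$.\\
\emph{Task:} Decide if one can add at most $b$ edges to $G$ so that the $k$-core of the resulting simple graph has at least $p$ vertices.
\end{minipage}}
\end{center}

They showed that the problem is polynomial for $k\le2$ and NP-hard for $k=3$, and solved it in time $(k+\tw)^{\Oh(\tw+b)}\polyn$. Fomin, Sagunov and Simonov~\cite{FSS} then gave three algorithms for sparse inputs. These run in time $\Oh(kn^2)$ on forests, in time $(k+\tw)^{\Oh(k^3+\tw)}\polyn$, and in time $2^{\Oh(\vc\cdot3^{\vc})}\polyn$. To our knowledge, none of these bounds has been improved. For unbounded $k$ they do not give polynomial time even at treewidth two.

The approach of~\cite{FSS} is to compare the number of edges needed on a vertex set with half of its \emph{total deficiency} $\sum_v\max\{0,k-\deg(v)\}$. Up to rounding, the two agree on forests, and also whenever the total deficiency is at least $3k^3$. We start from the same comparison. However, the two quantities can differ at treewidth three for every $k\ge3$, and most of our work concerns this situation.

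\smallskip\noindent\textbf{Our results.}
We determine how the complexity of \probCore{} depends on $\tw$ and $k$, up to a constant factor in the exponent.

\smallskip\noindent\emph{Growing from sparse graphs.}
Theorem~\ref{thm:threshold} says that a graph needs either half of its total deficiency, rounded up, or at most $\binom{k+1}2$ new edges. This lowers the threshold $3k^3$ to $k^2+k-1$, which is best possible for every $k\ge2$. Theorem~\ref{thm:sparse} shows that if $k$ is large compared to the average degree, then exceptions have only slightly more than $k$ vertices.

\smallskip\noindent\emph{Bounded treewidth.}
Our main result, Theorem~\ref{thm:main}, is an algorithm with running time $k^{\Oh(\tw)}\polyn$. It removes the term $k^3$ from the exponent, and extends polynomial-time solvability from forests to all classes of bounded treewidth. For fixed $k$ it runs in time $(k+1)^w\polyn$ on a decomposition of width $w$. The idea is that only the new edges at $\Oh(\tw)$ vertices have to be chosen explicitly. The others can just be counted.

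\smallskip\noindent\emph{Lower bounds.}
The problem is W[1]-hard parameterized by treewidth (Theorem~\ref{thm:w1}). Theorem~\ref{thm:exponent} excludes time $2^{o(\tw)}\polyn$ for every fixed $k\ge3$, and time $f(k)\,2^{\tw\cdot o(\log k)}\polyn$ in general. Such bounds have usually been derived from the Exponential Time Hypothesis. Since a refutation of that hypothesis has been announced~\cite{OAI}, we assume only $\mathrm{FPT}\ne\mathrm{W}[1]$. We leave open whether the exact base $k+1$ is optimal.

\smallskip\noindent\emph{Bounded vertex cover.}
The same combinatorial results reduce the doubly exponential dependence on $\vc$ to $2^{\Oh(\vc^2)}$ (Theorem~\ref{thm:vc}). Here we do not have a matching lower bound.

\smallskip\noindent\textbf{Related work.}
Zhou et al.~\cite{ZZLZC} study inapproximability and heuristics for \probCore. Froese, Nichterlein and Niedermeier~\cite{FNN} used $f$-factors to show that degree completion problems become numerical problems once the solution is large. Theorem~\ref{thm:threshold} is a statement of this kind, and the edge exchange in Lemma~\ref{lem:spread} comes from~\cite{FSS}.

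Several of our tools are borrowed. Join nodes are handled by the convolution methods of Cygan and Pilipczuk~\cite{CP} and van Rooij~\cite{vR}. Lemma~\ref{lem:csp} reduces from constraint satisfaction, as in Lampis~\cite{Lampis}, and uses the repetition argument of Lokshtanov, Marx and Saurabh~\cite{LMS}. Like Molter~\cite{Molter}, we obtain running-time bounds under $\mathrm{FPT}\ne\mathrm{W}[1]$ from instances of logarithmic width. The halving step in Theorem~\ref{thm:vc} is a known technique for integer programs with few global constraints; see~\cite{JR,JKPT,RW}.

\section{Preliminaries}

Graphs are finite, simple and undirected. For a set $B$ of non-edges of a graph $F$, the graph $F+B$ arises by adding them. We assume $k\ge2$ throughout. The case $p\le0$ is trivial and a nonempty $k$-core has more than $k$ vertices, so we also assume $k+1\le p\le n$. The notion of deficiency is taken from~\cite{FSS}.

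\begin{definition}[Deficiency and cost]
Let $\defc_F(v)=\max\{0,k-\deg_F(v)\}$ and $\defc(F)=\sum_v\defc_F(v)$. A vertex is \emph{deficient} if $\defc_F(v)>0$. If $F$ has at least $k+1$ vertices, then $\cost(F)$ is the least size of a set $B$ such that $F+B$ has minimum degree at least $k$. Such a graph $F$ is \emph{tight} if $\cost(F)=\lceil\defc(F)/2\rceil$.
\end{definition}

An instance is positive exactly when $\cost(G[H])\le b$ for some set $H$ of at least $p$ vertices. An edge lowers the total deficiency by at most two, and a deficient vertex always has a non-neighbor. Therefore
\[
\defc(F)/2\le\cost(F)\le\defc(F).
\]

\begin{definition}[Good sets and deficient pairs]
A set $M$ of non-edges of $F$ is \emph{good} if $\deg_M(v)\le\defc_F(v)$ for all $v$. A \emph{deficient pair} $(u,v)$ of a graph consists of two distinct deficient vertices, or of one vertex $u=v$ of deficiency at least two.
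\end{definition}

For a good set $M$ we have $\defc(F+M)=\defc(F)-2|M|$, and so
\begin{equation}\label{eq:cost}
\cost(F)\le|M|+\defc(F+M)=\tfrac12\bigl(\defc(F)+\defc(F+M)\bigr).
\end{equation}
In particular, if $F$ is not tight, then $\defc(F+M)\ge2$, and $F+M$ has a deficient pair. If $M$ is a maximum good set, then the deficient vertices of $F+M$ are pairwise adjacent in $F+M$.

We need the following form of Tutte's factor theorem. We write $f(X)=\sum_{v\in X}f(v)$, and $e(X)$ and $e(X,Y)$ for the numbers of edges inside $X$ and between $X$ and $Y$.

\begin{proposition}[{\cite[Chapter 33]{Schrijver}}]\label{prop:tutte}
Let $\Gamma$ be a graph and $f\colon V(\Gamma)\to\mathbb Z_{\ge0}$. The maximum size of a set $M\subseteq E(\Gamma)$ with $\deg_M(v)\le f(v)$ for all $v$ equals the minimum of
\[
f(U)+e(W)+\sum_K\Bigl\lfloor\tfrac12\bigl(f(K)+e(K,W)\bigr)\Bigr\rfloor
\]
over disjoint $U,W\subseteq V(\Gamma)$, where $K$ ranges over the components of $\Gamma-U-W$.
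\end{proposition}

We use nice tree decompositions with introduce, forget and join nodes, and with empty bags at the root and the leaves~\cite{book}. Any decomposition can be made nice in polynomial time without increasing its width, and one of width at most $4\tw+4$ can be found in time $8^{\tw}\polyn$. An $N$-vertex graph of treewidth at most $w$ has at most $wN$ edges.

\section{Growing from sparse graphs}

This section contains the graph theory behind the algorithms. The first theorem shows that only graphs of small cost can fail to be tight.

\begin{theorem}\label{thm:threshold}
If a graph $F$ on at least $k+1$ vertices is not tight, then $\cost(F)\le\binom{k+1}2$ and $\defc(F)\le k^2+k-2$. Both bounds are attained for every $k\ge2$.
\end{theorem}

\begin{proof}
Let $f=\defc_F$, and let $\Gamma$ be the complement of $F$ restricted to the deficient vertices. Take a maximum good set $M$ and put $\ell=\defc(F+M)\ge2$. Let $U,W$ attain the minimum in Proposition~\ref{prop:tutte}, and put $Z=V(\Gamma)\setminus(U\cup W)$. Let $q$ be the number of components $K$ of $\Gamma[Z]$ for which $f(K)+e(K,W)$ is odd. Then
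\[
\ell=\defc(F)-2|M|=\sum_{v\in W}\bigl(f(v)-\deg_{\Gamma-U}(v)\bigr)-f(U)+q.
\]
Write $t=|W|$, $z=|Z|$, $m=t+z$ and $j=k+1-m$. For $v\in W$ we have $f(v)=k-\deg_F(v)$ and $\deg_{\Gamma-U}(v)\ge m-1-\deg_F(v)$. So each summand is at most $j$. Together with~\eqref{eq:cost}, this gives
\begin{equation}\label{eq:two}
2\le\ell\le jt-f(U)+q,\qquad 2\cost(F)\le(k+j)t+f(Z)+q.
\end{equation}
We show that $2\cost(F)\le k(k+1)$ in three cases.

\textbf{Case (a).} \emph{$j\ge1$.} Since $f(Z)+q\le(k+1)z\le(k+j)z$, we get
\[
2\cost(F)\le(k+j)m=k(k+1)-j(j-1).
\]

In the other cases put $i=-j\ge0$. By~\eqref{eq:two}, $z\ge q\ge2+it$. Note that vertices in different components of $\Gamma[Z]$ are adjacent in $F$.

\textbf{Case (b).} \emph{$j\le0$ and $t\ge1$.} Each vertex of $Z$ has at least $q-1$ neighbors in $F$, so $f(Z)\le(k-q+1)z$. Using $q-1\ge i+1$ and $z\ge2$, we obtain
\[
2\cost(F)\le km-it-(q-1)(z-1)+1\le km-i(m-1)=k(k+1)-i^2.
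\]

\textbf{Case (c).} \emph{$j\le0$ and $t=0$.} Now $z=k+1+i$. The vertices of $Z$ have degree at most $k-1$ in $F$, so every component of $\Gamma[Z]$ has at least $i+2$ vertices. There are at least two components, hence $f(v)\le k-i-2$ for $v\in Z$. As $q\le z$, we get $2\cost(F)\le(k-i-1)(k+i+1)<k^2$.

This proves the first bound. The second follows because $\defc(F)\le2\cost(F)-2$ when $F$ is not tight.

For sharpness, take $K_{k+1}$, one further vertex adjacent to two of its vertices, and $k$ isolated vertices. The total deficiency is $k^2+k-2$. The isolated vertices alone require $k^2-\binom k2=\binom{k+1}2$ new edges.
\end{proof}

\begin{corollary}\label{cor:large}
An instance with $b\ge\binom{k+1}2$ is positive if and only if $\defc(G[H])\le2b$ for some set $H$ of at least $p$ vertices.
\end{corollary}

For smaller budgets we need upper bounds on the cost that can be verified one vertex at a time. We give two. The first applies when the deficiency is spread over many vertices.

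\begin{lemma}\label{lem:spread}
Let $F$ have at least $k+1$ vertices and let $t\ge0$ be an integer. If $\defc(F)\le4kt$ and $\defc_F(v)\le t$ for all $v$, then $\cost(F)\le2kt$.
\end{lemma}

\begin{proof}
We may assume that $F$ is not tight. Let $M$ be a maximum good set and $(u,v)$ a deficient pair of $F'=F+M$. The set $X=N_{F'}[u]\cup N_{F'}[v]$ has at most $2k$ vertices and contains all deficient vertices of $F'$. It also meets every edge $xy\in M$, since otherwise replacing $xy$ by $ux$ and $vy$ would give a larger good set. By~\eqref{eq:cost},
\[
\cost(F)\le\sum_{x\in X}\bigl(\deg_M(x)+\defc_{F'}(x)\bigr)=\sum_{x\in X}\defc_F(x)\le2kt.\qedhere
\]
\end{proof}

The second is meant for graphs with barely more than $k$ vertices.

\begin{definition}[Light and heavy vertices]
A vertex of an $N$-vertex graph is \emph{light} if its deficiency exceeds $3N/4$, and \emph{heavy} otherwise.
\end{definition}

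\begin{lemma}\label{lem:light}
Let $F$ have $N=k+1+r$ vertices, where $r\ge0$. If every vertex is nonadjacent to at most $r$ heavy vertices other than itself, then $F$ is tight.
\end{lemma}

\begin{proof}
Suppose not. Let $M$ be a maximum good set, let $(u,v)$ be a deficient pair of $F+M$, and let $R$ be the complement of $F+M$. In this proof ``light'' refers to $F$ and ``deficient'' refers to $F+M$. A vertex is deficient exactly when its degree in $R$ exceeds $r$.

By the hypothesis, $u$ has a light $R$-neighbor $x$, and $v$ has a light $R$-neighbor $y$. If $u=v$, then $\deg_R(u)\ge r+2$, and we choose $x\ne y$. No edge of $R$ joins two deficient vertices, so $x$ and $y$ are not deficient. This has three consequences. First, $ux$ and $vy$ are distinct edges. Second, $r\ge\deg_R(x)\ge1$. Third, each of $x,y$ is incident with more than $3N/4$ edges of $M$, so the set $I$ of their common $M$-neighbors satisfies $|I|>N/2$. Note that $I$ contains none of $u,v,x,y$.

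Let $zz'$ be an edge of $R$ with $z\in I$. If $z'\in I$, then
\[
\bigl(M\setminus\{xz,yz'\}\bigr)\cup\{ux,vy,zz'\}
\]
is a larger good set. If $z'$ is deficient, then $(u,z')$ or $(v,z')$ is a deficient pair, say $(u,z')$. Then $(M\setminus\{xz\})\cup\{ux,zz'\}$ is a larger good set. Hence $z'\notin I$ and $\deg_R(z')\le r$.

Every vertex of $I$ is incident with $M$. It therefore has degree at most $k$ in $F+M$, and at least $r$ in $R$. Counting the edges of $R$ that leave $I$ gives $r|I|\le r(N-|I|)$, a contradiction.
\end{proof}

We obtain a counterpart of the forest theorem of~\cite{FSS} for all sparse graphs.

\begin{theorem}\label{thm:sparse}
Let $d\ge1$ and $k\ge16d$. Let $F$ have $N$ vertices and at most $dN$ edges. If $N\ge\frac87(k+1)$ or $N\ge k+1+32d$, then $F$ is tight.
\end{theorem}

\begin{proof}
If $N\ge\frac87(k+1)$, then $\defc(F)\ge(k-2d)N\ge k(k+1)$, and Theorem~\ref{thm:threshold} applies. Otherwise every heavy vertex has degree at least $k-3N/4>N/8-1\ge N/16$. So there are at most $32d\le N-k-1$ heavy vertices, and Lemma~\ref{lem:light} applies.
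\end{proof}

A margin linear in $d$ is necessary, however large $k$ is. For $3\le d\le k$, join a clique on $d$ vertices completely to $k+1-d$ independent vertices, and add $d-2$ isolated vertices. This graph has $k+d-1$ vertices and treewidth $d$. No vertex of the clique is deficient, but an isolated vertex must receive at least two neighbors in it. So the graph is not tight, and minimizing the deficiency does not solve \probCore{} at treewidth three.

\section{Treewidth}

We now prove the main result.

\begin{theorem}\label{thm:main}
\probCore{} is solvable in time $k^{\Oh(\tw)}\polyn$. Given a tree decomposition of width $w$, it is also solvable in time $(k+1)^w(k+w)^{\Oh(k)}\polyn$.
\end{theorem}

The algorithm looks for a partial solution whose new edges have a small vertex cover, and whose remaining cost is bounded by a result of the previous section.

\begin{definition}[Sketches]
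A \emph{sketch} is a pair $(J,A)$, where $J$ is a graph with $A\subseteq V(J)\subseteq V(G)$, and $A$ meets every \emph{new} edge, that is, every edge of $E(J)\setminus E(G)$. Its \emph{value} is the triple $(|V(J)|,\beta,\defc(J))$, where $\beta$ is the number of new edges. The \emph{profile} of $v\in V(J)$ has three entries: whether $v\in A$, the number $\min\{k,\deg_J(v)\}$, and the number $|N_J(v)\cap A|$.
\end{definition}

A sketch may omit edges of $G$. If it has at least $k+1$ vertices, then clearly
\begin{equation}\label{eq:sketch}
\cost(G[V(J)])\le\beta+\cost(J).
\end{equation}
Trying all sets $A$ would take time $n^{|A|}$. The next lemma avoids this by choosing $A$ during the dynamic programming.

\begin{lemma}\label{lem:dp}
Suppose that we are given a tree decomposition of $G$ of width $w$, an integer $h\ge0$ and a set of permitted profiles. The values of all sketches with $|A|=h$ in which every profile is permitted can be listed in time
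\begin{enumerate}
\item[(i)] $(k+h)^{\Oh(w+h)}(w+3)^{\Oh(h)}\polyn$;
\item[(ii)] $(k+1)^w(k+w)^{\Oh(h)}\polyn$, if being permitted does not depend on the third entry.
\end{enumerate}
\end{lemma}

\begin{proof}
Make the decomposition nice, and let $\varphi(v)$ be the node that forgets $v$. We label the vertices of $A$ by $1,\dots,h$. At a node $x$, the \emph{position} of a label is the vertex of the bag that carries it, if there is one. Otherwise the position is \emph{below} if its vertex is forgotten in the subtree of $x$, and \emph{outside} if not. We say that $a\in A$ \emph{precedes} $v$ if $v\notin A$ or $v$ has a larger label than $a$.

The potential edges of $J$ are the edges of $G$ and the pairs that meet $A$. We decide whether they belong to $J$ at the following nodes:
\begin{enumerate}
\item[(R1)] at $\varphi(v)$, the pairs $uv$ with $u$ in the bag;
\item[(R2)] at a node introducing $v$, the pairs $av$ where $a$ precedes $v$ and is below;
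\item[(R3)] at $\varphi(v)$, the pairs $av$ where $a$ precedes $v$ and is outside.
\end{enumerate}

\begin{claim}\label{cl:once}
Every potential edge is decided exactly once, and the pairs in (R2) and (R3) are non-edges of $G$.
\end{claim}

\begin{proof}
Two vertices that share a bag are handled by (R1) exactly once, at the lower of their two forget nodes. They are not handled by (R2), because $v$ occurs in no bag strictly below a node introducing it. They are not handled by (R3), because all bags containing $v$ lie below $\varphi(v)$. This covers all edges of $G$.

Now let $a$ precede $v$, and suppose that they share no bag. If $\varphi(a)$ is a descendant of $\varphi(v)$, then the path between these nodes contains exactly one node introducing $v$. So (R2) applies once and (R3) does not apply. Otherwise only (R3) applies.
\end{proof}

Thus (R2) and (R3) can be carried out knowing only the label of $a$, without knowing the vertex itself. A \emph{state} at a node consists of:
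\begin{itemize}
\item the positions of all labels;
\item two counters for each label and each unlabeled vertex of the bag, namely its degree, capped at $k$, and its number of neighbors in $A$, both with respect to the edges chosen in the subtree;
\item three totals, namely the number of new edges chosen in the subtree, and the number and total deficiency of the unlabeled vertices of $J$ forgotten there.
\end{itemize}
We compute the reachable states from the leaves up. Choosing an edge updates the counters at both of its ends, and the first total if the edge is new.

\textbf{Leaf node.} All labels are outside and all numbers are zero.

\textbf{Introduce node.} The new vertex either stays unlabeled, with zero counters, or takes a label that was outside, together with its counters. We then choose any subset of the pairs in (R2).

\textbf{Forget node.} Let $v$ be the forgotten vertex. We decide the potential edges in (R1) and (R3) one at a time. If $v$ is labeled, its label moves below. Otherwise its counters are final. It then belongs to $J$ if its degree is positive, and we try both options if its degree is zero. If it belongs to $J$, we check its profile and update the totals.

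\textbf{Join node.} Two states can be combined if they label the bag in the same way and no label is below in both. A label is below in the result if it is below in one of them. Counters and totals are added, with degrees capped at $k$.

At the root we keep the states in which all labels are below and have permitted profiles, and we add the contributions of the labels to the totals.

Consider a computation that ends in such a state. Following the position ``below'' down from the root leads each label to a unique forget node, and hence to a unique vertex. This vertex carries the label in all of its bags. Going up the tree, a position can only change from outside to the bag and from the bag to below. So all positions agree with this labeling, and by Claim~\ref{cl:once} the computation describes a sketch with the recorded profiles and value. Conversely, every sketch with permitted profiles yields such a computation.

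A node has at most $(w+3)^h((k+1)(h+1))^{w+1+h}\polyn$ states. Trying all pairs of states at join nodes proves~(i).

For (ii), drop the second counter. Only join nodes need attention. In both children fix everything except the counters of the set $Y$ of unlabeled bag vertices. There are $(k+w)^{\Oh(h)}\polyn$ ways to do so. Let $g_1,g_2$ be the indicator functions of the reachable vectors in $\{0,\dots,k\}^Y$, and let $g(c)$ count the pairs of reachable vectors whose capped sum is $c$.

For $P\subseteq Y$ and $c\in\{0,\dots,k-1\}^P$, let $\widehat g(P,c)$ be the sum of $g$ over all vectors that extend $c$. Define $\widehat g_1,\widehat g_2$ likewise. This transform is computed one coordinate at a time, by replacing the entry at $k$ with the sum of all $k+1$ entries, and it is inverted by subtraction. Both take time $(k+1)^{|Y|}\polyn$. We have
\[
\widehat g(P,c)=\sum_{c_1+c_2=c}\widehat g_1(P,c_1)\,\widehat g_2(P,c_2).
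\]
Encode $c$ by the monomial $\xi^{\langle c\rangle}\eta^{|c|}$, where $\langle c\rangle$ is the integer with base-$k$ digits $c$, and $|c|$ is the digit sum. A carry lowers the digit sum, so the monomials of $c_1$ and $c_2$ multiply to that of $c$ exactly when $c_1+c_2=c$. One fast polynomial multiplication therefore gives $\widehat g(P,\cdot)$ in time $k^{|P|}\polyn$. Finally, $\sum_Pk^{|P|}=(k+1)^{|Y|}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let a decomposition of width at most $w$ be given, where $w\ge1$. We describe two algorithms. When the instance is positive, we fix a solution: a graph $F=G[H]$ with $|H|\ge p$, and a set $B$ of at most $b$ edges such that $F+B$ has minimum degree at least $k$.

\textbf{An algorithm for all $k$.} For every $h\le4k$ and $t\le n^2$, apply Lemma~\ref{lem:dp}(ii), permitting the profiles of degree at least $k-t$. Accept if some value $(s,\beta,\delta)$ satisfies
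\[
s\ge p,\qquad\delta\le4kt,\qquad\beta+2kt\le b.
\]
By Lemma~\ref{lem:spread} and~\eqref{eq:sketch}, only positive instances are accepted.

Conversely, remove matchings with exactly $2k$ edges from $B$ for as long as possible. Let $t$ be the number of removed matchings and $B_0$ the remainder. The endpoints of a maximal matching of $B_0$ form a set $A$ of fewer than $4k$ vertices that meets all edges of $B_0$. Put $J=F+B_0$. The $t$ matchings complete $J$ to minimum degree at least $k$. Hence all deficiencies in $J$ are at most $t$, and $\defc(J)\le4kt$. Since $|B_0|+2kt=|B|\le b$, the sketch $(J,A)$ makes the algorithm accept. This proves the second statement of the theorem.

\textbf{An algorithm for $k\ge600w$.} We try every size $s$ with $p\le s\le n$, and accept if we find a sketch of value $(s,\beta,\delta)$ with $2\beta+\delta\le2b$. We shall search among tight graphs $J$ only, so acceptance is correct by~\eqref{eq:sketch}.

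If $s\ge\frac87(k+1)$, we use $h=0$ and permit all profiles. Then $J$ is a subgraph of $G$, and it is tight by Theorem~\ref{thm:sparse}. If $|H|=s$, the sketch $(F,\emptyset)$ is accepted.

If $s<\frac87(k+1)$, put $r=s-k-1$. For every $h\le32w$, apply Lemma~\ref{lem:dp}(i) with these requirements:
\begin{itemize}
\item every vertex of $A$ has degree at least $k$;
\item every other vertex has deficiency greater than $3s/4$, and at least $h-r$ neighbors in $A$.
\end{itemize}
In such a sketch on $s$ vertices, all heavy vertices lie in $A$, and no vertex has more than $r$ non-neighbors in $A$. So $J$ is tight by Lemma~\ref{lem:light}.

Suppose that $|H|=s$. Let $A$ be the set of vertices of degree at least $s/16$ in $F$. Since $F$ has at most $ws$ edges, $|A|\le32w$. Let $B_0$ consist of the edges of $B$ that meet $A$, and put $J=F+B_0$. The graphs $J$ and $F+B$ have the same edges at $A$. So the vertices of $A$ have degree at least $k$ in $J$, and every other vertex misses at most $r$ of them. For $v\notin A$, the bounds $k>7s/8-1$ and $s>600w$ give
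\[
\defc_J(v)>\Bigl(\frac{7s}8-1\Bigr)-\frac s{16}-32w\ge\frac{3s}4.
\]
Finally, $\defc(J)\le2|B\setminus B_0|$, so $2|B_0|+\defc(J)\le2b$, and $(J,A)$ is accepted.

\textbf{Running time.} Compute a decomposition of width at most $w=4\tw+4$. If $k\ge600w$, the second algorithm takes time $k^{\Oh(w)}\polyn$, because $h\le32w\le k$. If $k<600w$, so does the first, because $(k+w)^k\le k^ke^w=k^{\Oh(w)}$.
\end{proof}

\section{Lower bounds}

We show that the form of the running time in Theorem~\ref{thm:main} is forced. Both arguments start from \textsc{Clique}, which is W[1]-hard parameterized by the clique size $\kappa$~\cite{book}. All constructed instances have $b\ge\binom{k+1}2$, so by Corollary~\ref{cor:large} we only have to reason about deficiencies.

\begin{theorem}\label{thm:w1}
\probCore{} is W[1]-hard parameterized by the number of vertices whose deletion leaves a forest of trees of radius at most two. In particular, it is W[1]-hard parameterized by treewidth, by treedepth, and by the feedback vertex number.
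\end{theorem}

\begin{proof}
Consider a graph with vertex set $\{1,\dots,N\}$, and let $\kappa\ge2$.

\textbf{From cliques to vectors.} We create $q=\kappa+\binom\kappa2$ classes of vectors, one for each index $i\in\{1,\dots,\kappa\}$ and one for each pair $i<j$. There is a coordinate for each class and for each ordered pair $(i,j)$ of distinct indices. Every vector has entry $1$ in the coordinate of its class.

For each vertex $v$, class $i$ contains a vector with entry $v$ at all coordinates $(i,j)$. For each ordered pair $(u,v)$ of adjacent vertices, the class of $i<j$ contains a vector with $N-u$ at $(i,j)$ and $N-v$ at $(j,i)$. All other entries are zero. Let $\tau$ have $1$ in the class coordinates and $N$ elsewhere. Then some $q$ of the vectors sum to $\tau$ if and only if the graph has a $\kappa$-clique.

Let $T$ be twice the dimension, and put $K=qN+T$, $L=TK$ and $k=qK$. Replace each vector $a$ by
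\[
(K\mathbf 1+qa-\tau,\;K\mathbf 1-qa+\tau)\in\mathbb Z_{\ge0}^T.
\]
Every new vector has coordinate sum $L$, and $qL=Tk$. A family of $q$ new vectors sums to $k\mathbf 1$ exactly when the original vectors sum to $\tau$.

\textbf{From vectors to cores.} Create a \emph{hub} vertex for each of the $T$ coordinates. For each new vector $a$, create a tree on $L$ vertices in which the root has $K$ children, and each child has at most $T-1$ children, all leaves. Join each vertex of this tree to exactly one hub, so that hub $j$ receives $a_j$ of these edges. Tree vertices have degree at most $K+1\le k$. Set
\[
p=qL+T,\qquad 2b=(k-3)qL+2q.
\]
As $T\ge10$ is even and $k\ge30$, the number $b$ is an integer and is at least $\binom{k+1}2$.

Let $|H|\ge p$. Suppose that $H$ contains $m$ tree vertices, that these induce $c$ components, and that $e\le m$ of them have their hub in $H$. Let $\delta$ be the total deficiency of the hubs in $G[H]$. The degrees of the tree vertices sum to $2(m-c)+e$, so
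\[
\defc(G[H])=(k-3)m+2c+(m-e)+\delta.
\]
Here $m\ge qL$ and $c\ge m/L\ge q$. Thus $\defc(G[H])\le2b$ if and only if $H$ consists of $q$ whole trees and all hubs, and each hub has at least $k$ neighbors in $H$. Since $qL=Tk$, this says that the $q$ vectors sum to $k\mathbf 1$. The construction takes polynomial time, and there are $T=\Oh(\kappa^2)$ hubs.
\end{proof}

The next reduction stores one of $k+1$ values in a single vertex of a bag. An instance of \textsc{CSP} consists of variables over a finite domain and of constraints. Each constraint lists the allowed assignments to a set of variables, and the size of this set is its arity.

\begin{lemma}\label{lem:csp}
Let $k\ge3$. Consider a \textsc{CSP} instance with $\nu$ variables, domain $\{0,\dots,k\}$ and arity at most $a$. In time polynomial in its size and in $k$, one can construct an equivalent instance $(G,b,k,p)$ of \probCore{} and a path decomposition of $G$ of width at most $\nu+a+\Oh(k)$.
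\end{lemma}

\begin{proof}
For $L\ge k$ and $e\le L$, define a graph $Q(L,e)$ as follows. Take vertices $u_i,v_i$ for $i\in\mathbb Z_L$ and edges $u_iv_{i+j}$ for $0\le j<k$. Then delete $u_iv_{i+2}$ for $e$ values of $i$. This graph has $2e$ vertices of degree $k-1$, called \emph{ports}, and its other vertices have degree $k$. The edges with $j\in\{0,1\}$ form a Hamiltonian cycle. The bags given by the indices in $[0,k]\cup[i,i+k]$ form a path decomposition of width $\Oh(k)$.

We may assume that there is a constraint and that no list is empty. Repeat the sequence of constraints $2k(\nu+k)$ times, obtaining $C_1,\dots,C_m$. For each $C_i$ and each assignment that it allows, create an \emph{option}, which is a copy of $Q(L_0,L_0)$ with $L_0=k(a+1)$. Let $L_1$ be the total number of vertices in all options. For each $C_i$ also create an \emph{anchor}, which is a copy of $Q(L_1,1)$. For each variable and each two consecutive occurrences of it in $C_1,\dots,C_m$, create a \emph{connector} vertex.

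Consider an option of $C_i$. One of its ports stays open, and every other port receives exactly one further edge. If the option gives a variable the value $\alpha$, join $\alpha$ ports to the next connector of that variable and $k-\alpha$ ports to the previous one, where these connectors exist. At least two ports remain. Join the remaining ports to the two ports of the anchor of $C_i$, using both. Put $b=m/2\ge\binom{k+1}2$ and $p=n-L_1+2L_0m$. So $p$ counts all anchors, all connectors and one option for each $C_i$.

Given a satisfying assignment, let $H$ consist of all anchors, all connectors and the options that agree with the assignment. Only the $m$ open ports are deficient, and $\defc(G[H])=m=2b$.

Conversely, let $|H|\ge p$ and $\defc(G[H])\le m$. Since $n-p<L_1$, the set $H$ meets every anchor. An option that meets $H$ contributes at least $1$ to the deficiency. Indeed, its vertices have degree at most $k$ in $G$, and either one of its edges leaves $H$ or its open port is in $H$. If $H$ meets no option of $C_i$, then the anchor of $C_i$ contributes at least $2$. Indeed, either two edges of its Hamiltonian cycle leave $H$, or both of its ports are in $H$.

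It follows that $H$ meets exactly one option of each $C_i$, and that no connector in $H$ is deficient. As $|H|\ge p$, the set $H$ consists of these options, all anchors and all connectors. If consecutive chosen options give a variable the values $\alpha$ and $\alpha'$, then their connector has degree $\alpha+k-\alpha'$, so $\alpha'\le\alpha$. Hence values change at most $k\nu$ times in total. Some repetition of the constraints contains no change, and it gives a satisfying assignment.

For the path decomposition, go through $i=1,\dots,m$ and concatenate the decompositions of the anchor and the options of $C_i$. Add to these bags the two ports of the anchor, and every connector between occurrences $i'$ and $i''$ with $i'\le i\le i''$. There are at most $\nu+a$ such connectors.
\end{proof}

\begin{theorem}\label{thm:exponent}
Let $f$ and $g$ be computable positive functions, with $g$ nondecreasing and unbounded. Unless $\mathrm{FPT}=\mathrm{W}[1]$, \probCore{} with a given path decomposition of width $w$ cannot be solved
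\begin{enumerate}
\item[(i)] in time $2^{w/g(w)}\polyn$ for any fixed $k\ge3$, nor
\item[(ii)] in time $f(k)\,k^{w/g(k)}\polyn$ when $k$ is part of the input.
\end{enumerate}
\end{theorem}

\begin{proof}
To find a $\kappa$-clique in an $N$-vertex graph, describe each clique vertex by $\ell=\lceil\log_{k+1}N\rceil$ variables over $\{0,\dots,k\}$. For each two clique vertices, impose a constraint of arity $2\ell$ that lists the adjacent pairs. Lemma~\ref{lem:csp} gives an equivalent instance of size polynomial in $N$, $\kappa$ and $k$, with $w\le(\kappa+2)\ell+\Oh(k)$.

In (i) we have $w=\Oh(\kappa\log N)$. If $g(w)\ge\kappa$, then $2^{w/g(w)}=N^{\Oh(1)}$. Otherwise $w$ is bounded by a computable function of $\kappa$. In (ii) choose the least $k\ge3$ with $g(k)\ge\kappa+2$. Then $k$ depends only on $\kappa$, and $k^{w/g(k)}\le k^{\Oh(k)}N$. In both cases \textsc{Clique} would be fixed-parameter tractable.
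\end{proof}

\section{Vertex cover}

If $G$ has a small vertex cover, then a part of this cover can serve as the set $A$ of a sketch. No conditions on degree sequences, such as those in the integer program of~\cite{FSS}, are then needed.

\begin{theorem}\label{thm:vc}
\probCore{} is solvable in time $2^{\Oh(\vc^2)}\polyn$.
\end{theorem}

\begin{proof}
Find a minimum vertex cover $C$ in time $2^{\vc}\polyn$, and put $c=\max\{1,|C|\}$. If $k<16c$, apply Theorem~\ref{thm:main}. So let $k\ge16c$.

\begin{claim}
The instance is positive if and only if there are an integer $s\ge p$ and a sketch $(J,A)$ of value $(N,\beta,\delta)$ such that:
\begin{itemize}
\item $A=V(J)\cap C$, $N\ge s$ and $2\beta+\delta\le2b$;
\item every vertex of $A$ has degree at least $k$ in $J$;
\item every other vertex of $J$ has at most $s-k-1$ non-neighbors in $A$.
\end{itemize}
\end{claim}

\begin{proof}
Given a solution $G[H]+B$, take $s=|H|$ and $A=H\cap C$, and let $J$ be $G[H]$ together with the edges of $B$ that meet $A$.

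Conversely, by~\eqref{eq:sketch} it suffices to show that $J$ is tight. The set $A$ is a vertex cover of $J$, so $J$ has at most $cN$ edges. If $N\ge\frac87(k+1)$, Theorem~\ref{thm:sparse} applies. Otherwise the vertices outside $A$ have deficiency at least $k-c\ge\frac67(k+1)>3N/4$, and Lemma~\ref{lem:light} applies.
\end{proof}

Try all $2^{\Oh(c^2)}n$ choices of $s$, $A$ and $J[A]$. The \emph{type} of a vertex $v\notin C$ is $S=N_G(v)\cap A$. Such a vertex has at most $t=2^c+1$ alternatives. It may stay out of $J$, with price $0$ and the zero vector. Or it may enter $J$ with a neighborhood $S'\subseteq A$ satisfying $|A\setminus S'|\le s-k-1$. Its price is then $2|S'\setminus S|+k-|S'|$, and its vector is the incidence vector of $S'$ followed by a $1$.

The vectors must sum, coordinatewise, to at least the demand $\mathbf g$ that has entries $k-\deg_{J[A]}(a)$ for $a\in A$, followed by $s$. The quantity $2\beta+\delta$ is the total price plus twice the number of new edges in $J[A]$. It remains to compute the least total price $\operatorname{OPT}(\mathbf n,\mathbf g)$, where $\mathbf n=(n_S)$ lists the number of vertices of each type.

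Put $m_S=n_S$ if $n_S\le t$. Otherwise let $m_S\in\{t,t+1\}$ have the parity of $n_S$. Among more than $t$ vertices of one type, two use the same alternative. By removing such pairs, we split any choice of alternatives for $\mathbf n$ into a choice for $\mathbf m$ and two identical choices for $(\mathbf n-\mathbf m)/2$. Therefore
\[
\operatorname{OPT}(\mathbf n,\mathbf g)=\min_{\mathbf z}\Bigl(\pi(\mathbf z)+2\operatorname{OPT}\Bigl(\frac{\mathbf n-\mathbf m}2,\Bigl\lceil\frac{\mathbf g-\mathbf z}2\Bigr\rceil\Bigr)\Bigr),
\]
where $\pi(\mathbf z)$ is the least price of a choice for $\mathbf m$ whose vectors sum to $\mathbf z$. For $\mathbf n=\mathbf 0$ the optimum is $0$ if $\mathbf g\le\mathbf 0$, and $\infty$ otherwise.

We have $\sum_Sm_S\le D$, where $D=2^c(t+1)$. So $\mathbf z$ has at most $c+1$ entries, all in $\{0,\dots,D\}$. Adding vertices one at a time gives all values $\pi(\mathbf z)$ in time $2^{\Oh(c^2)}\polyn$.

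The recursion has depth $\Oh(\log n)$, and its first argument depends only on the depth. By induction, every demand at depth $i$ differs from $\mathbf g/2^i$ by at most $D+1$ in each coordinate. Hence there are $2^{\Oh(c^2)}$ subproblems at each depth, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKLRS} K.~Bhawalkar, J.~Kleinberg, K.~Lewi, T.~Roughgarden, A.~Sharma. Preventing unraveling in social networks: the anchored $k$-core problem. \emph{SIAM J. Discrete Math.} 29(3), 2015.

\bibitem{CT} R.~Chitnis, N.~Talmon. Can we create large $k$-cores by adding few edges? \emph{CSR 2018}, LNCS 10846, 78--89.

\bibitem{book} M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, S.~Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{CP} M.~Cygan, M.~Pilipczuk. Exact and approximate bandwidth. \emph{Theoret. Comput. Sci.} 411, 2010.

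\bibitem{FSS} F.~V. Fomin, D.~Sagunov, K.~Simonov. Building large $k$-cores from sparse graphs. \emph{MFCS 2020}, LIPIcs 170, 35:1--35:14. arXiv:2002.07612.

\bibitem{FNN} V.~Froese, A.~Nichterlein, R.~Niedermeier. Win-win kernelization for degree sequence completion problems. arXiv:1404.5432.

\bibitem{JKPT} K.~Jansen, K.~Kahler, L.~Pirotton, M.~Tutas. New algorithm for combinatorial $n$-folds and applications. Preprint.

\bibitem{JR} K.~Jansen, L.~Rohwedder. On integer programming, discrepancy, and convolution. \emph{Math. Oper. Res.} 48(3), 2023.

\bibitem{Lampis} M.~Lampis. Finer tight bounds for coloring on clique-width. arXiv:1804.07975.

\bibitem{LMS} D.~Lokshtanov, D.~Marx, S.~Saurabh. Known algorithms on graphs of bounded treewidth are probably optimal. \emph{ACM Trans. Algorithms} 14(2), 2018.

\bibitem{Molter} H.~Molter. Running-time lower bounds under $\mathrm{FPT}\ne\mathrm{W}[1]$. arXiv:2611.26080.

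\bibitem{OAI} OpenAI. The Exponential Time Hypothesis is false. Preprint, October 2026.

\bibitem{RW} L.~Rohwedder, K.~W\k{e}grzycki. Fine-grained equivalence for problems related to integer linear programming. arXiv:2409.03675.

\bibitem{vR} J.~M.~M. van Rooij. Fast algorithms for join operations on tree decompositions. arXiv:2006.01588.

\bibitem{Schrijver} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

\bibitem{ZZLZC} Z.~Zhou, F.~Zhang, X.~Lin, W.~Zhang, C.~Chen. $K$-core maximization through edge additions. \emph{IJCAI 2019}. arXiv:1906.12334.

\end{thebibliography}
\end{document}
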